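# Stability of compact codimension-one actions of nilpotent Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a locally free codimension-one action of a simply connected nilpotent Lie group, all of whose orbits are compact. For every such group and every $1\le k\le\infty$, we determine exactly when a $C^k$-small perturbation supported near a given orbit can create noncompact orbits. We also find a cohomological obstruction for perturbations with no condition on their support. For the Heisenberg groups we classify both kinds of stability completely. Complete criteria were previously known for $\mathbb R^n$, and partial $C^1$ criteria for the three-dimensional Heisenberg group.

## 1. Introduction

### Setting

Let $G$ be a simply connected nilpotent Lie group with Lie algebra $\mathfrak g$. Let $\Gamma\subset G$ be a lattice and $N=\Gamma\backslash G$. For $v\in\mathfrak g$, let $Y_v$ be the field on $N$ induced by the left-invariant field $v$. Let $I\ni0$ be an open interval and let $A:I\to\operatorname{Aut}(\mathfrak g)=\operatorname{Aut}(G)$ be smooth, with $A(0)=\mathrm{Id}$. The fields
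$$X_v=Y_{A(z)v}\tag{1}$$
generate a right action of $G$ on $N\times I$ with orbits $N_z=N\times\{z\}$. Put
$$\rho=A^{-1},\qquad D=A'A^{-1}=-\rho^{-1}\rho' .$$
Each $D(z)$ is a derivation of $\mathfrak g$.

Every locally free action whose orbits are the compact fibres of a fibration over an interval has this form. Indeed, the stabilizers along a section $p_z$ are $\rho(z)\Gamma$, where $\rho(z)\in\operatorname{Aut}(G)$ by Malcev's theorem. The map $(\Gamma g,z)\mapsto p_z\cdot\rho(z)(g)$ then gives the coordinates (1).

A *local action* on an open set is a Lie algebra homomorphism from $\mathfrak g$ to the smooth vector fields on that set. The following definitions are those of [BS1], with $C^k$ in place of $C^1$.

- $N_0$ is **$C^k$-L-unstable** if there are actions $X^n\to X$ in $C^k$, equal to $X$ outside $N\times(-1/n,1/n)$, all of whose orbits meeting $N_0$ are noncompact.
- $N_0$ is **$C^k$-T-unstable** if, for some open interval $J\ni0$, there are local actions $X^n\to X$ in $C^k$ on $N\times J$, each having a noncompact orbit that meets $N_0$.

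Otherwise $N_0$ is L-stable, respectively T-stable. L-instability implies T-instability. All perturbations are smooth; $k$ refers only to the topology.

### Previous results

For $G=\mathbb R^n$, Saldanha [Sa] ($k=1$) and Moreira and Saldanha [MS] (all finite $k$) proved that the two notions coincide. Instability holds exactly when $A'(0),\dots,A^{(k)}(0)$ vanish on a common hyperplane.

The only nonabelian results I know are those of Begazo and Saldanha [BS1], for the three-dimensional Heisenberg group and $k=1$. Let $\bar A$ be the map induced by $A$ on $\mathfrak g/[\mathfrak g,\mathfrak g]$, and let $A^\sharp=\bar A'(0)$. They prove:

- L-instability if $A^\sharp$ is nilpotent;
- L-stability if $\det A^\sharp\neq0$;
- T-stability if $A^\sharp$ has no real eigenvalue;
- T-instability for $A=\operatorname{diag}(e^{-\lambda z},e^{2\lambda z},e^{\lambda z})$.

### New results

A *character* is a nonzero linear form $\ell$ on $\mathfrak g$ that vanishes on $[\mathfrak g,\mathfrak g]$. We identify it with the homomorphism $\gamma\mapsto\ell(\log\gamma)$ from $\Gamma$ to $\mathbb R$. For $E\in\operatorname{End}\mathfrak g$ write
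$$(\ell\wedge E)(u,v)=\ell(u)Ev-\ell(v)Eu,\qquad dE(u,v)=[Eu,v]+[u,Ev]-E[u,v].$$
Define two vector spaces:
$$\begin{aligned}
\mathfrak k_\ell&=\{D\in\operatorname{Der}\mathfrak g:\ D=\operatorname{ad}_w\text{ on }\ker\ell\text{ for some }w\in\mathfrak g\},\\
\mathfrak s_\ell&=\{D\in\operatorname{Der}\mathfrak g:\ \ell\wedge D=dE\text{ for some }E\in\operatorname{End}\mathfrak g\}.
\end{aligned}$$
The second condition says that the cup product $\ell\smile[D]$ vanishes in $H^2(\mathfrak g,\mathfrak g)$. Taking $E=\ell\otimes w$ shows that $\mathfrak k_\ell\subset\mathfrak s_\ell$. Finally let
$$\Sigma_r=\overline{\textstyle\bigcup_\ell(\mathfrak k_\ell)^r}\subset(\operatorname{Der}\mathfrak g)^r .$$

**Theorem A.** *For every $G$ and every $1\le k\le\infty$, the following are equivalent.*

1. *$N_0$ is $C^k$-L-unstable.*
2. *For every open interval $J\ni0$ there are actions arbitrarily $C^k$-close to $X$, equal to $X$ outside $N\times J$, that have a noncompact orbit.*
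3. *$(D(0),D'(0),\dots,D^{(r-1)}(0))\in\Sigma_r$ for every integer $1\le r\le k$.*

**Theorem B.** *For every $G$ and $k$, if $N_0$ is $C^k$-T-unstable but $C^k$-L-stable, then there is a single character $\ell$ such that $D(z)\in\mathfrak s_\ell$ for all $z$ near $0$.*

In particular, the two notions coincide whenever $\mathfrak s_\ell=\mathfrak k_\ell$ for all $\ell$. This holds for $\mathbb R^n$, so Theorems A and B contain the criterion of [MS] for smooth perturbations.

Now let $\mathfrak g$ be a Heisenberg algebra with centre $\mathbb R\zeta$. Its bracket is $[x,y]=\omega(x,y)\zeta$, where $\omega$ is a symplectic form on $V=\mathfrak g/\mathbb R\zeta$. For $u\in V$ put $\nu_u(x)=\omega(u,x)u$.

**Theorem C.** *Let $G$ be a Heisenberg group and $1\le k\le\infty$.*

1. *$N_0$ is $C^k$-L-unstable if and only if, for some $u\ne0$, all derivatives $\bar A^{(j)}(0)$ with $1\le j\le k$ are multiples of $\nu_u$.*
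2. *If $\dim G\ge5$, then $C^k$-T-stability and $C^k$-L-stability are equivalent.*
3. *If $\dim G=3$, then $N_0$ is $C^k$-T-unstable if and only if it is $C^k$-L-unstable or there is $u\ne0$ such that, on a neighbourhood of $0$,*
$$\bar A(z)u=\frac{u}{\det\bar A(z)}\quad\text{and}\quad\det\bar A\text{ is weakly monotone.}\tag{R}$$

**Corollary D.** *Let a Heisenberg group act locally freely, with codimension one and compact orbits, on a closed connected manifold. Assume the orbit foliation is transversely orientable. Then all sufficiently $C^k$-close actions have only compact orbits if and only if every orbit is $C^k$-L-stable.*

In the setting of [BS1], where $\dim G=3$ and $k=1$, Theorem C settles every case. The orbit is L-unstable exactly when $A^\sharp$ is nilpotent. Condition (R) forces $-\operatorname{tr}A^\sharp$ to be an eigenvalue of $A^\sharp$, so the orbit is T-stable whenever
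$$\det A^\sharp+2(\operatorname{tr}A^\sharp)^2\neq0 .$$

**Remarks.**

(a) Theorem 2 of [BS1], in its arXiv version, asserts T-instability whenever $A'(0)=\operatorname{diag}(-\lambda,2\lambda,\lambda)$ with $\lambda\neq0$. Its proof treats only the exponential model. The definition there fixes the neighbourhood before the size of the perturbation, and with that definition the general assertion fails: by Theorem C, $\bar A=\operatorname{diag}(e^{-z},e^{2z+z^2})$ is T-stable.

(b) The closure in the definition of $\Sigma_r$ is needed. Let $\mathfrak g$ have basis $e_1,\dots,e_4$ and sole nonzero bracket $[e_1,e_2]=e_3$. The derivation $D_0=e_1^*\otimes e_4+e_4^*\otimes e_3$ is the limit of $\operatorname{ad}_{ne_2}+(e_1^*+e_4^*/n)\otimes(ne_3+e_4)$, so it lies in $\Sigma_1$. It lies in no $\mathfrak k_\ell$, because $D_0-\operatorname{ad}_w$ has rank two for every $w$.

(c) For general $G$, Theorem B is a necessary condition. No converse is claimed.

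**Method.** A perturbation is encoded by a holonomy action of $\Gamma$ and a $G$-valued cocycle. Modulo suitable ideals of small functions these data become unipotent, so they have logarithms. The logarithms satisfy the equations of a perturbation whose coefficients depend only on $z$, and these equations can be analysed algebraically. This replaces the averaging used in [Sa, BS1], which detects only the abelianized cocycle.

## 2. Preliminaries

We use three classical facts.

**(M)** (Malcev; see [R, Ch. II].) The group $\Gamma$ is finitely presented and $\log\Gamma$ spans $\mathfrak g$. Every homomorphism from $\Gamma$ to a simply connected nilpotent Lie group extends to $G$.

**(SK)** (Szekeres, Kopell; see [N, §4.1].) Let $g$ be a smooth diffeomorphism of $[p,q)$ with no fixed point in $(p,q)$. There is a homeomorphism $t:(p,q)\to\mathbb R$ that turns every smooth diffeomorphism of $[p,q)$ commuting with $g$ into a translation. The same holds for one-sided germs at $p$: extend $g$ or $g^{-1}$ to a contraction of a half-line, and extend the commuting germs equivariantly.

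**(LK)** (Landau–Kolmogorov.) For sup norms on a half-line and $M\ge2$,
$$\|u'\|\le C_M\|u\|^{1-1/M}\|u^{(M)}\|^{1/M}.$$

### Return maps

Let $X^n\to X$ in $C^k$ on $N\times J$. Assertions about this sequence are made for $z$ in a fixed compact subinterval, for finitely many elements of $\Gamma$ at a time, and for $n$ large.

Lift $X^n$ to $G\times J$. Its flows define a local right action commuting with the deck group. For $n$ large this action is defined on any prescribed compact subset of $G$. Consider the equation
$$(1,z)\cdot c_\gamma(z)=(\gamma,f_\gamma(z)).$$
For $X$ it has the unique, nondegenerate solution $c_\gamma(z)=\rho(z)\gamma$, $f_\gamma(z)=z$. By the implicit function theorem, for $X^n$ it has a unique nearby solution $(f^n_\gamma,c^n_\gamma)$. This solution is smooth and converges in $C^k$ to the unperturbed one. We often omit the index $n$. Uniqueness gives
$$f_{\beta\gamma}=f_\gamma\circ f_\beta,\qquad c_{\beta\gamma}(z)=c_\beta(z)\,c_\gamma(f_\beta(z)).\tag{2}$$

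Fix a ball $\mathcal B\ni1$ in $G$ with $\Gamma\mathcal B=G$. Fix a finite symmetric generating set $S\subset\Gamma$ such that $\log S$ spans $\mathfrak g$ and $S$ contains every $\gamma$ with $\gamma\mathcal B\cap\mathcal B\ne\emptyset$.

Call $z$ **fixed** if $f_s(z)=z$ for all $s\in S$. Call it **flat** if all the functions $f_s-\mathrm{id}$ vanish to infinite order at $z$. Flat points form a closed set, and a nonflat fixed point is isolated among fixed points.

If $z$ is fixed, the leaf through $(1,z)$ contains a graph over $\mathcal B$ whose translates agree on overlaps. It therefore projects to a compact orbit. Moreover, every orbit meeting $N_z$ passes through a point $(\Gamma,z+o(1))$. Consequently:

$(*)$ *If a noncompact orbit of $X^n$ meets $N_{z_n}$, then $X^n$ has a nonfixed point $z_n+o(1)$.*

Since $\Gamma$ is finitely presented, the following holds for each large $n$. At a fixed point, the germs of $(f_s,c_s)$ generate germs satisfying (2) for all elements of $\Gamma$. Likewise, the $f_s$ generate an action of $\Gamma$ on the interval between any two fixed points.

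### Translation coordinates

Let $p$ be a nonflat fixed point, and let $r$ be the least order of vanishing at $p$ of the functions $f_s-\mathrm{id}$. If $r=1$, put $\lambda_p(\gamma)=\log f_\gamma'(p)$. If $r\ge2$, let $\lambda_p(\gamma)$ be the coefficient of $(z-p)^r$ in $f_\gamma(z)-z$. In both cases $\lambda_p$ is a character.

The next lemma is essentially known; compare [PT, BE].

**Lemma 1.** *(a) Let $\Gamma$ act smoothly on $[a,b]$, preserving orientation, with no flat point in $(a,b)$. There is a character $\ell$ such that each component of the nonfixed set has a continuous coordinate $t\in\mathbb R$ in which $f_\gamma(t)=t+\ell(\gamma)$. For each nonflat fixed point $p\in[a,b]$, the character $\lambda_p$ is proportional to $\ell$.*

*(b) Let $\Gamma$ act by smooth one-sided germs at $0$, with no other fixed point nearby. Then such a coordinate exists, as a germ at $0$.*

*Proof.* Consider one component in case (a), or the germs in case (b). The image of $\Gamma$ is nontrivial and nilpotent, so it has a central element $g\neq\mathrm{id}$. We claim that $g$ has no interior fixed point (near $0$, in case (b)).

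Otherwise $g$ has an interior fixed point $y$ near which it is not the identity; in case (b), $y$ can be taken arbitrarily small. Some $h=f_s$ satisfies $h(y)<y$. The points $h^j(y)$ are fixed by $g$ and decrease to a limit $y'$. By (SK) applied to the right germ of $h$ at $y'$, the right germ of $g$ at $y'$ is trivial. Then $g=h^{-j}gh^j$ is the identity near $y$, a contradiction.

Now (SK) applied to $g$ proves (b). In case (a) it gives a character $\ell_W$ for each component $W$.

Let $p$ be a nonflat endpoint of $W$. For all $\gamma$ with $\lambda_p(\gamma)>0$, the function $f_\gamma-\mathrm{id}$ has the same strict sign in $W$ near $p$. Thus $\ell_W$ has constant sign on $\{\lambda_p>0\}$, which forces $\ell_W$ and $\lambda_p$ to be proportional. Fixed points are locally finite in $(a,b)$, so all the $\ell_W$ are proportional. Rescale the coordinates to make them equal. ∎

### Logarithms of cocycles

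Realize $G$ as a group of unipotent upper triangular $d\times d$ matrices. For a commutative unital real algebra $R$, put $\mathfrak g_R=\mathfrak g\otimes R$ and $G(R)=\exp\mathfrak g_R$.

**Lemma 2.** *Let $\Gamma$ act on $R$ by automorphisms $\sigma_\gamma$. Suppose that, for some $m$, every product of $m$ operators $\sigma_\gamma-1$ vanishes. Let $c:\Gamma\to G(R)$ satisfy $c_{\beta\gamma}=c_\beta\,\sigma_\beta(c_\gamma)$. Then there are linear maps $\partial:\mathfrak g\to\operatorname{Der}R$ and $B:\mathfrak g\to\mathfrak g_R$ such that $\partial_{\log\gamma}=\log\sigma_\gamma$ and*
$$B[u,v]=[Bu,Bv]+\partial_u(Bv)-\partial_v(Bu).\tag{3}$$
*The construction commutes with equivariant algebra homomorphisms. If $\sigma$ is trivial, then $B(\log\gamma)=\log c_\gamma$.*

*Proof.* The operators $U_\gamma=c_\gamma\sigma_\gamma$ form a real representation of $\Gamma$ on $R^d$. They preserve the standard flag and act as $\sigma_\gamma$ on its successive quotients. Hence the $U_\gamma-1$ generate a nilpotent real algebra $\mathcal A$. It is finitely generated, hence finite-dimensional.

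Apply (M) to the group $1+\mathcal A$. This gives a Lie algebra homomorphism $L:\mathfrak g\to\mathcal A$ with $L_{\log\gamma}=\log U_\gamma$. In the same way $\sigma$ gives a Lie algebra homomorphism $\partial$. Its values are derivations, because the logarithm of a unipotent automorphism is a derivation.

Set $Bv=L_v-\partial_v$. For $v=\log\gamma$, the operator $C(t)=e^{tL_v}e^{-t\partial_v}$ is polynomial in $t$, and equals $c_{\gamma^t}$ when $t$ is an integer. By interpolation, for every real $t$ it is a unipotent triangular matrix over $R$ whose logarithm lies in $\mathfrak g_R$. Thus $Bv=C'(0)\in\mathfrak g_R$. By linearity this holds for all $v$.

Expanding $L_{[u,v]}=[L_u,L_v]$ gives (3). The last two assertions follow from the formula $B(\log\gamma)=\log U_\gamma-\log\sigma_\gamma$. ∎

We extend $B$ to an $R$-linear endomorphism of $\mathfrak g_R$.

## 3. The Taylor series at a flat orbit

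This section contains the main step of the paper.

Let $(f_\gamma,c_\gamma)$ be smooth right germs at $0$ satisfying (2), and suppose that $0$ is flat. The Taylor series $\hat c_\gamma$ then define a homomorphism $\Gamma\to G(\mathbb R[[z]])$. Lemma 2 gives a formal curve $\hat B$ of Lie algebra endomorphisms with $\hat B(\log\gamma)=\log\hat c_\gamma$.

**Theorem 3.** *Suppose that $\hat B(0)$ is invertible and that some interval $(0,\epsilon)$ contains no flat point. Then there is a character $\ell$ such that*
$$\hat B^{-1}\hat B'\in\mathfrak k_\ell[[z]].$$

*Proof.* Composing $c$ with an automorphism of $G$, we may assume that $\hat B(0)=\mathrm{Id}$.

If fixed points accumulate at $0$, apply Lemma 1(a) on $[0,b]$ for a small fixed point $b>0$. Otherwise apply Lemma 1(b). This gives a character $\ell$ and translation coordinates. Rescale so that $\ell(\gamma_0)=1$ for some $\gamma_0\in\Gamma$.

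**Step 1: a ring on which the holonomy is unipotent.** Let $\mathcal O$ be the ring of smooth right germs at $0$, and put $\sigma_\gamma u=u\circ f_\gamma$. As in Sergeraert's estimates [Se], we use the running supremum
$$\eta(z)=\max_{s\in S}\ \sup_{0\le y\le z}|f_s(y)-y|.$$
Near $0$ this function is nondecreasing and $1$-Lipschitz. It is positive for $z>0$, and it is $O(z^j)$ for every $j$. In particular,
$$\eta(z+C\eta(z))\le(1+C)\eta(z).\tag{4}$$
By induction on word length, $f_\gamma(z)-z=O(\eta(z))$ for each $\gamma$. Define ideals
$$\mathcal I_m=\{u\in\mathcal O:\ u=O(\eta^\alpha)\text{ for every }\alpha<m\}.$$
Then $\mathcal I_0=\mathcal O$ and $\mathcal I_m\mathcal I_j\subset\mathcal I_{m+j}$.

For $m\ge1$, every $u\in\mathcal I_m$ vanishes to infinite order at $0$. Extend $u$ by zero and apply (LK) on $(-\infty,z]$, with $M$ arbitrarily large. This shows that $u'\in\mathcal I_m$. The mean value theorem and (4) now give
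$$(\sigma_\gamma-1)\mathcal I_m\subset\mathcal I_{m+1}\qquad(m\ge0).$$

Lemma 2 therefore applies, compatibly, to all the rings $\mathcal O/\mathcal I_m$. It yields $\partial$ and $B$ over
$$R=\varprojlim\mathcal O/\mathcal I_m .$$
The ring $R$ has the following properties.

- It carries the derivation $d/dz$.
- It has a Taylor homomorphism to $\mathbb R[[z]]$, which sends $B$ to $\hat B$.
- An element with nonzero value at $0$ is a unit.
- It has no nonzero nilpotent element, because $u^2\in\mathcal I_{2m}$ implies $u\in\mathcal I_m$.

By Taylor's formula, $\sigma_\gamma$ acts on $\mathcal O/\mathcal I_m$ as the differential operator $\sum_{j<m}\frac{(f_\gamma-z)^j}{j!}\frac{d^j}{dz^j}$. So the derivation $\log\sigma_\gamma$ is also a differential operator. Put $\xi_\gamma=(\log\sigma_\gamma)z\in R$. The operator $\log\sigma_\gamma-\xi_\gamma\,d/dz$ kills every power of $z$, so all its coefficients vanish. Thus
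$$\log\sigma_\gamma=\xi_\gamma\frac d{dz},\qquad \xi_\gamma\equiv f_\gamma-z\pmod{\mathcal I_2}.$$
Put $\psi=\xi_{\gamma_0}$ and $\delta=\psi\,d/dz$.

**Step 2: $\xi_\gamma=\ell(\gamma)\psi$, and hence $\partial_v=\ell(v)\delta$.** Fix $\gamma$ and $m\ge2$. Put
$$\Pi(x)=\sum_{j=1}^{m-1}\frac{(-1)^{j-1}}{j}(x-1)^j,\qquad Q=\Pi(\sigma_\gamma)-\ell(\gamma)\Pi(\sigma_{\gamma_0}),\qquad \Delta=\sigma_{\gamma_0}-1 .$$
We must show that $w=Qz$ lies in $\mathcal I_m$. Note that $w$ vanishes at fixed points.

On a component of the nonfixed set, write $z=Z(t)$. In this coordinate $\Delta$ is the unit difference operator. The operator $Q$ is a finite combination of translations, the same on every component. It kills polynomials in $t$ of degree less than $m$, because on them $\Pi(\sigma_\gamma)=\ell(\gamma)\,d/dt$.

Let $F$ be an $m$-fold primitive of the continuous function $Z$. Then
$$\Delta^m(QF)(t)=Q(\Delta^mF)(t).$$
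By the mean value theorem for differences, the left side equals $w(Z(t_1))$ for some $t_1\in[t,t+m]$. By Taylor's formula, the right side is at most
$$C\sup_{|t'-t|\le C}|\Delta^mZ(t')|$$
in absolute value, with $C$ independent of the component.

All the points involved lie between $f_{\gamma_0}^{-j}(z)$ and $f_{\gamma_0}^{j}(z)$ for a fixed $j$, hence within $O(\eta(z))$ of $z$. Also $\Delta^mz\in\mathcal I_m$. By (4), every small $z$ therefore lies within $O(\eta(z))$ of a point at which $w=O(\eta(z)^\alpha)$, for each $\alpha<m$.

Suppose that $w\in\mathcal I_j$ with $j<m$. Then $w'\in\mathcal I_j$, and the mean value theorem gives $w\in\mathcal I_{j+1}$. Starting from $j=0$, we obtain $w\in\mathcal I_m$.

**Step 3: two vanishing properties.** Let $u\in R$ and $q\ge1$.

(i) *If $\delta^q(\psi u)=0$, then $\psi u=0$.*

Choose representatives $\psi_m,u_m$ modulo $\mathcal I_m$, and let $F$ be a primitive of $u_m$. Then $(\psi_m\,d/dz)^{q+1}F\in\mathcal I_m$.

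Since $\psi_m(0)=0$, for one choice of sign the trajectory $z(t)$ of $\pm\psi_m\,d/dz$ starting at $z$ stays in $[0,z]$ for all $t\ge0$. On this half-line $F(z(t))$ is uniformly bounded, and its $(q+1)$-st derivative is $O(\eta(z)^{m-1})$. By (LK),
$$\psi_m(z)u_m(z)=O\big(\eta(z)^{(m-1)/(q+1)}\big).$$
As $m$ is arbitrary, $\psi u=0$.

(ii) *If $\psi u=0$, then the Taylor series of $u$ vanishes.*

By Step 2, $(f_s-z)u_2\in\mathcal I_2$ for each $s\in S$. There are positive $z_j\to0$ with $\max_s|f_s(z_j)-z_j|=\eta(z_j)$. At these points $u_2(z_j)=O(\eta(z_j)^{1/2})$, which tends to zero faster than every power of $z_j$. This proves (ii).

**Step 4: a nilpotent linear differential equation.** Let $\mathfrak h=\ker\ell$, and choose $e\in\mathfrak g$ with $\ell(e)=1$. By (3) and Step 2, $B$ is a Lie algebra homomorphism on $\mathfrak h_R$, and
$$B[e,v]=[Be,Bv]+\psi B'v\qquad(v\in\mathfrak h_R).\tag{5}$$

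Since $B(0)=\mathrm{Id}$, the map $B$ is invertible and $\mathfrak g_R=Re\oplus B\mathfrak h_R$. For $x$ in the subalgebra $B\mathfrak h_R$, the operator $\operatorname{ad}_x$ acts on $\mathfrak g_R/B\mathfrak h_R\cong R$ by a nilpotent scalar, which must be zero. So $B\mathfrak h_R$ is an ideal. We may therefore define two derivations of $\mathfrak h_R$:
$$P_0=\operatorname{ad}_e|_{\mathfrak h_R},\qquad P=B^{-1}\operatorname{ad}_eB|_{\mathfrak h_R}.$$

Write $Be=ae+Bh$ with $h\in\mathfrak h_R$. Here $a$ is a unit, since $a(0)=1$. Equation (5) becomes
$$\Theta:=\psi B^{-1}B'|_{\mathfrak h_R}=P_0-aP-\operatorname{ad}_h.\tag{6}$$
Differentiating the definition of $P$ and using (6), we get
$$\delta P=[P,\Theta]=[P,P_0]-\operatorname{ad}_{Ph}.\tag{7}$$

Let $\mathfrak i=\{\operatorname{ad}_w|_{\mathfrak h}:w\in\mathfrak g\}$. The map $E\mapsto[E,P_0]$ on $\operatorname{End}\mathfrak h$ is nilpotent and preserves $\mathfrak i$. It induces a nilpotent real linear map $\mathcal N$ on $\operatorname{End}(\mathfrak h)/\mathfrak i$. Let $\pi$ be the projection to $(\operatorname{End}(\mathfrak h)/\mathfrak i)\otimes R$.

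By (7), $\delta(\pi P)=\mathcal N(\pi P)$, so $\delta^q(\pi P)=0$ for some $q$. By (6), $\pi P=-a^{-1}\pi\Theta$, so the coordinates of $\pi P$ lie in $\psi R$. Property (i) gives $\pi P=0$, and hence $\pi\Theta=0$.

Thus $\psi$ annihilates the class of $B^{-1}B'|_{\mathfrak h}$ in $(\operatorname{Hom}(\mathfrak h,\mathfrak g)/\mathfrak i)\otimes R$. By (ii), every coefficient of $\hat B^{-1}\hat B'$ restricts on $\mathfrak h$ to an element of $\mathfrak i$. These coefficients are derivations, since $\hat B$ is a formal curve of automorphisms. So they lie in $\mathfrak k_\ell$. ∎

Return to a sequence $X^n\to X$ in $C^k$. A **boundary point** is a flat point that is an endpoint of an open interval containing no flat point.

**Corollary 4.** *If $X^n$ has a boundary point $b_n$ and $b_n\to b\in J$, then $(D(b),\dots,D^{(r-1)}(b))\in\Sigma_r$ for every integer $1\le r\le k$.*

*Proof.* Let $\hat B_n$ be the formal curve at $b_n$. Since $\log S$ spans $\mathfrak g$, its coefficients up to order $r$ converge to those of $\rho$ at $b$. In particular $\hat B_n(0)$ is invertible for large $n$. Theorem 3, after reversing $z$ if necessary, gives $\hat B_n^{-1}\hat B_n'\in\mathfrak k_{\ell_n}[[z]]$ for some character $\ell_n$. The coefficients of this series up to order $r-1$ converge to those of $\rho^{-1}\rho'=-D$ at $b$. ∎

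## 4. Proof of Theorem A

The implication (1)⇒(2) is clear.

**(2)⇒(3).** Choose $X^n\to X$, equal to $X$ outside $N\times(-1/n,1/n)$ and having a noncompact orbit. By $(*)$ there are nonfixed points $z_n\to0$. Points with $|z|>1/n$ are flat. A flat point nearest to $z_n$ is therefore a boundary point, and it tends to $0$. Apply Corollary 4.

**(3)⇒(1).** The construction extends those of [BS1, MS]. It suffices to find, for each integer $r\le k$ and each $\epsilon>0$, a suitable perturbation that is arbitrarily $C^r$-small and supported in $|z|<\epsilon$.

We first reduce to the case where $D(z)\in\mathfrak k_\ell$ for all $z$ near $0$. By condition (3) of the theorem, there are polynomial curves $D_n:\mathbb R\to\mathfrak k_{\ell_n}$ whose $(r-1)$-jets at $0$ converge to that of $D$. Solve $A_n'=D_nA_n$ with $A_n(0)=\mathrm{Id}$. The $r$-jets of $A_n$ at $0$ converge to that of $A$.

In a chart of $\operatorname{Aut}(\mathfrak g)$, write $A_n-A=p_n+q_n$. Here $p_n$ is the Taylor polynomial of degree $r$, so $p_n\to0$ and $q_n=O(z^{r+1})$. Let $\chi$ be a cutoff function supported in $(-1,1)$ and equal to $1$ near $0$. The curve
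$$A+\chi(z/\epsilon)\,p_n+\chi(z/\epsilon')\,q_n$$
equals $A_n$ near $0$ and equals $A$ for $|z|\ge\epsilon$. It is $C^r$-close to $A$ if we take first $n$ large and then $\epsilon'$ small. This completes the reduction.

Now suppose that $D(z)\in\mathfrak k_\ell$ near $0$, and let $\mathfrak h=\ker\ell$. Near $0$ we have $A(z)\mathfrak h=\mathfrak h$, and there is a smooth curve $w(z)\in\mathfrak g$ with $D(z)=\operatorname{ad}_{w(z)}$ on $\mathfrak h$. The field $W=\partial/\partial z-Y_{w(z)}$ satisfies
$$[W,X_v]=Y_{(D-\operatorname{ad}_w)Av}=0\qquad(v\in\mathfrak h).$$
Let $\varphi(z)$ be a $C^r$-small bump function, supported near $0$, with $\varphi(0)>0$. Since $X_v\varphi=0$ and $[\mathfrak g,\mathfrak g]\subset\mathfrak h$, the fields
$$\tilde X_v=X_v+\ell(v)\varphi(z)W$$
define an action. On an orbit meeting $N_0$, the range of $z$ is the open component of $\{\varphi>0\}$ containing $0$. Such an orbit is not compact. ∎

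## 5. Proof of Theorem B

In this section, apart from the final appeal to Corollary 4, we use only $C^1$ convergence. We pass to subsequences freely.

A **test sequence** at $z_*$ is a sequence $z_n\to z_*$ such that $z_n$ is not fixed for $X^n$. Put $\epsilon_n=\max_{s\in S}|f_s^n(z_n)-z_n|$.

Since $(f^n_\gamma)'\to1$, moving a point by $O(\epsilon_n)$ changes its displacement by $o(\epsilon_n)$. Together with (2), this shows that along a subsequence there is a character $\ell$, with $\max_S|\ell|=1$, such that
$$f^n_\gamma(y)-y=\epsilon_n(\ell(\gamma)+o(1))\quad\text{uniformly for }|y-z_n|\le K\epsilon_n,\tag{8}$$
for every $\gamma$ and $K$. We call $\ell$ the **direction** of the test sequence. This normalization is Thurston's [T].

**Lemma 5.** *If a test sequence at $z_*$ has direction $\ell$, then $D(z_*)\in\mathfrak s_\ell$.*

*Proof.* Let $\Lambda$ be the algebra of convergent real sequences modulo those that are $o(\epsilon_n)$. Write $a_\infty$ for the limit of $a\in\Lambda$, and $\varepsilon$ for the class of $(\epsilon_n)$. Then $a\varepsilon=a_\infty\varepsilon$.

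Let $R=\Lambda\oplus\mathbb Rx$, with $x^2=0$ and $ax=a_\infty x$. The map $\delta(a+bx)=b\varepsilon$ is a derivation with $\delta^2=0$. So $\sigma_\gamma=1+\ell(\gamma)\delta$ defines an action by automorphisms.

If functions $u_n$ converge to $u$ in $C^1$ near $z_*$, put
$$[u_n]=(u_n(z_n))_n+u'(z_*)x\in R.$$
This is an algebra homomorphism, and (8) gives $[u_n\circ f_\gamma^n]=\sigma_\gamma[u_n]$. Lemma 2 therefore applies to the cocycle $[c^n_\gamma]$, with $\partial_v=\ell(v)\delta$.

Passing to limits defines a homomorphism $R\to\mathbb R[x]/(x^2)$, which is equivariant for the trivial action on the target. Hence $B=(B_n)_n+\rho'(z_*)x$, where $B_n\to\rho(z_*)$. The $\Lambda$-component of (3), multiplied by $B_n^{-1}$, reads
$$B_n^{-1}[B_nu,B_nv]=[u,v]+\epsilon_n\,(\ell\wedge D(z_*))(u,v)+o(\epsilon_n).$$
The left side is unchanged if we replace $B_n$ by $\rho(z_*)^{-1}B_n$, which tends to $\mathrm{Id}$.

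The map $C\mapsto C^{-1}[C\,\cdot\,,C\,\cdot\,]$ on $GL(\mathfrak g)$ is an orbit map, so it has constant rank. It sends a small neighbourhood of $\mathrm{Id}$ onto a submanifold whose tangent space at the original bracket is $\{dE:E\in\operatorname{End}\mathfrak g\}$. The displayed equation places $\ell\wedge D(z_*)$ in that tangent space. ∎

**Lemma 6.** *Let $z_n'\le z_n$ be test sequences with directions $\ell'$ and $\ell$.*

*(a) If $[z_n',z_n]$ contains no fixed point, then $\ell'=\ell$.*

*(b) If $[z_n',z_n]$ contains no flat point, then $\ell'=\pm\ell$.*

*Proof.* (a) Suppose that $\ell'\ne\ell$. Both are normalized, so there is $\gamma$ with $\ell(\gamma)>0>\ell'(\gamma)$. For large $n$, the map $f_\gamma$ has a largest fixed point $p$ in $[z'_n,z_n]$. By (8), for any fixed $K$ and large $n$, it has no fixed point in $(p,z_n+K\epsilon_n]$.

Let $\beta$ lie in a fixed finite subset of $\Gamma$, and suppose that $f_\beta(p)>p$. Then $f_\beta(p)\le f_\beta(z_n)\le z_n+K\epsilon_n$ for a suitable $K$. So $f_\gamma$ moves $f_\beta(p)$, and therefore $f_\beta^{-1}f_\gamma f_\beta f_\gamma^{-1}$ moves $p$. It follows that one of the two elements $(\gamma^{-1}\beta\gamma\beta^{-1})^{\pm1}$ again moves $p$ to the right.

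By hypothesis, some $\beta\in S$ moves $p$ to the right. Iterating the construction as many times as the nilpotency class of $\Gamma$, we find that the identity moves $p$. This is absurd.

(b) By (a), we may assume that there are fixed points in $[z_n',z_n]$. Let $p_n'$ be the first and $p_n$ the last. By Lemma 1, $\lambda_{p_n'}$ and $\lambda_{p_n}$ are proportional.

As $y$ tends to a nonflat fixed point $p$, the line spanned by $(f_s(y)-y)_{s\in S}$ converges. If $r\ge2$, the limit is spanned by $(\lambda_p(s))_s$. If $r=1$, it is spanned by $(e^{\lambda_p(s)}-1)_s$, and in this case $\lambda_p(s)\to0$ as $n\to\infty$.

We can therefore choose test sequences just to the left of $p_n'$ and just to the right of $p_n$ whose directions agree up to sign. By (a), these directions are $\ell'$ and $\ell$. ∎

**Proposition 7.** *Suppose that no $X^n$ has a flat point in an open interval $J_0\Subset J$. Then there is a character $\ell$ such that $D(z)\in\mathfrak s_\ell$ for all $z\in J_0$.*

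*Proof.* Nonfixed points are dense in $J_0$, so there are test sequences at every point of $J_0$. Pass to a subsequence along which one of them has a direction $\ell$. By Lemma 6(b), every other test sequence has direction $\pm\ell$ along a further subsequence. Apply Lemma 5. ∎

*Proof of Theorem B.* Let $X^n$ witness T-instability. By $(*)$ there are nonfixed points $z_n\to0$. Suppose that the distance from $z_n$ to the set of flat points tends to zero along a subsequence. Then boundary points tend to $0$, and Corollary 4 and Theorem A make $N_0$ L-unstable, contrary to hypothesis. So some fixed interval around $0$ contains no flat point for large $n$. Apply Proposition 7. ∎

## 6. Heisenberg groups

Bars denote induced objects on $V$. Every character has the form $\ell=\omega(u,\cdot)$ with $u\neq0$.

### Proof of Theorem C(1)

We claim that
$$\mathfrak k_\ell=\{D\in\operatorname{Der}\mathfrak g:\ \bar D\in\mathbb R\nu_u\}.\tag{9}$$
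Since $\omega$ is nondegenerate, $D\in\mathfrak k_\ell$ exactly when $D\zeta=0$ and $\bar D$ vanishes on $u^\perp$. The first condition means that $\bar D\in\mathfrak{sp}(V)$. The second means that $\bar D=\ell\otimes y$ for some $y$. Such a map lies in $\mathfrak{sp}(V)$ exactly when $y\in\mathbb Ru$. This proves (9).

By compactness of the unit sphere of $V$, the set $\bigcup_\ell(\mathfrak k_\ell)^r$ is closed. For the same reason, when $k=\infty$ a single $u$ serves for all $r$. Since $\nu_u^2=0$, the $(r-1)$-jet of $\bar D$ takes values in $\mathbb R\nu_u$ exactly when the $r$-jet of $\bar A$ takes values in $\mathrm{Id}+\mathbb R\nu_u$. Now apply Theorem A. ∎

### Proof of Theorem C(2)

Suppose that $\ell\wedge D=dE$, and let $y_0\in V$ be the class of $E\zeta$. Reduce the equation modulo the centre, and also evaluate it on $(x,\zeta)$. This gives
$$\ell(x)\bar Dy-\ell(y)\bar Dx=-\omega(x,y)y_0,\qquad \ell(x)D\zeta=\omega(x,y_0)\zeta.\tag{10}$$
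If $\dim V\ge4$, there are $x,y\in u^\perp$ with $\omega(x,y)\ne0$, so $y_0=0$. Then (10) gives $\bar D=0$ on $u^\perp$ and $D\zeta=0$. Thus $\mathfrak s_\ell=\mathfrak k_\ell$, and Theorems A and B give the result. ∎

### Proof of Theorem C(3): necessity

Let $\dim V=2$ and put $\tau=\operatorname{tr}\bar D=(\log\det\bar A)'$. Then $D\zeta=\tau\zeta$. The second equation in (10) gives $y_0=-\tau u$. Taking $y=u$ in the first gives
$$D\in\mathfrak s_\ell\ \Longrightarrow\ \bar Du=-\tau u.\tag{11}$$

If $N_0$ is T-unstable and L-stable, the proof of Theorem B puts us in the situation of Proposition 7 on an interval $J_0\ni0$. Integrating (11) gives $\bar Au=u/\det\bar A$ on $J_0$. The monotonicity in (R) is the content of the next lemma.

**Lemma 8.** *In the situation of Proposition 7, with $G$ the three-dimensional Heisenberg group, $\tau$ does not take both signs on $J_0$.*

*Proof.* Choose noncommuting $\alpha,\beta\in\Gamma$, and write $\alpha\beta=\kappa\beta\alpha$ with $\kappa$ central. We may assume that $\alpha,\beta,\kappa\in S$.

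*First, at every point of $J_0$ there is a test sequence of points fixed by $f_\kappa$* (compare [BS2, §2]). Start with any test sequence $x_n$. By (8), the interval $|y-x_n|\le10\epsilon_n$ contains no common fixed point, and $f_\alpha,f_\beta,f_\kappa$ move its points by less than $2\epsilon_n$.

Suppose that $f_\kappa$ has no fixed point in this interval. Conjugate it there to $t\mapsto t+1$. The restrictions of $f_\alpha,f_\beta$ to $|y-x_n|\le8\epsilon_n$ then extend to homeomorphisms $F_\alpha,F_\beta$ of $\mathbb R$ that commute with this translation. By (2), the relation $F_\beta F_\alpha=F_\alpha F_\beta+1$ holds between $x_n$ and $f_\kappa(x_n)$, hence everywhere. Thus $F_\alpha$ is conjugate to $F_\alpha+1$ by $F_\beta$. This contradicts the invariance of the translation number, and proves the claim.

Let $\bar c_\gamma$ be the image of $\log c_\gamma$ in $V$. If $f_\kappa(y)=y$, then (2) gives, for $s\in S$,
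$$f_\kappa(f_sy)=f_sy,\qquad\bar c_\kappa(f_sy)=\bar c_\kappa(y),\tag{12}$$
and also
$$\bar c_\kappa(y)=\big(\bar c_\beta(f_\alpha y)-\bar c_\beta(y)\big)-\big(\bar c_\alpha(f_\beta y)-\bar c_\alpha(y)\big).\tag{13}$$
In particular $\bar c_\kappa$ vanishes at common fixed points.

Put $u_\ell=\ell(\alpha)\bar\beta-\ell(\beta)\bar\alpha$, which is a nonzero multiple of $u$. Consider a test sequence at $z_*$, fixed by $f_\kappa$, with direction $\ell$. Equations (13) and (11) give
$$\bar c^{\,n}_\kappa(z_n)/\epsilon_n\longrightarrow\bar\rho'(z_*)u_\ell=\tau(z_*)\,\bar\rho(z_*)u_\ell.\tag{14}$$
The identity $\bar\rho'u_\ell=\tau\bar\rho u_\ell$ also shows that $\bar\rho(z)u_\ell$ stays on one open ray as $z$ ranges over $J_0$.

Now suppose that $a<b$ lie in $J_0$ and $\tau(a)\tau(b)<0$. Take a test sequence $z_n$ at $a$, fixed by $f_\kappa$, and choose the sign of $\ell$ so that its direction is $\ell$. By (14), $\bar c_\kappa(z_n)\neq0$ for large $n$.

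Define $y_0=z_n$ and $y_{j+1}=\max_{s\in S}f_s(y_j)$, stopping when $y_j\ge b$. By (12), all these points are fixed by $f_\kappa$ and have the same nonzero value of $\bar c_\kappa$. The process must stop. Otherwise it would converge to a common fixed point, where $\bar c_\kappa=0$.

The last points $z_n'$ form a test sequence at $b$. There is no fixed point in $[z_n,z_n']$, because increasing maps cannot jump over one. By Lemma 6(a), the direction of $z_n'$ is also $\ell$. Now (14) says that the equal vectors $\bar c_\kappa(z_n)$ and $\bar c_\kappa(z_n')$ point asymptotically in opposite directions. This is a contradiction. ∎

### Proof of Theorem C(3): sufficiency

Assume that (R) holds on a compact interval around $0$. Choose a basis with $\bar e_1=u$ and $[e_1,e_2]=e_3$. Then
$$X_1=aY_1+bY_3,\qquad X_2=pY_1+a^{-2}Y_2+qY_3,\qquad X_3=a^{-1}Y_3,$$
where $a,b,p,q$ are smooth functions of $z$, and $a=1/\det\bar A$ is positive and monotone.

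For arbitrarily small $\mu$ of the appropriate sign, the function $\alpha=a+\mu z$ is positive and its derivative never vanishes. For $\varepsilon\ne0$, put $\beta=(1+\varepsilon b)/\alpha$ and
$$\begin{aligned}
\tilde X_1&=\alpha Y_1+bY_3,\\
\tilde X_2&=pY_1-\frac{\beta'}{\alpha'}Y_2+qY_3-\frac{\varepsilon}{\alpha'}\frac{\partial}{\partial z},\\
\tilde X_3&=\varepsilon Y_1+\beta Y_3 .
\end{aligned}$$
This generalizes the example in [BS1, §3.2]. Clearly $[\tilde X_1,\tilde X_3]=0$. Using $(\alpha\beta)'=\varepsilon b'$, we also find
$$[\tilde X_1,\tilde X_2]=\varepsilon Y_1+\frac{\varepsilon b'-\alpha\beta'}{\alpha'}Y_3=\tilde X_3,\qquad[\tilde X_2,\tilde X_3]=\frac{\varepsilon\beta'-\varepsilon\beta'}{\alpha'}Y_3=0 .$$
Choosing first $\mu$ and then $\varepsilon$ small makes $\tilde X$ arbitrarily $C^\infty$-close to $X$ on the fixed interval. No orbit is compact, because $\tilde X_2z$ never vanishes. ∎

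### Proof of Corollary D

An L-unstable orbit gives arbitrarily small global perturbations with noncompact orbits. We prove the converse.

By Reeb's stability theorem, the orbits are the fibres of a fibration over $\mathbb R/\mathbb Z$. The lifted action on the infinite cyclic cover has the form (1), with $I=\mathbb R$. Theorem A applies at every $b\in\mathbb R$, since replacing $A$ by $AA(b)^{-1}$ changes neither $D$ nor stability.

Suppose that actions $X^n\to X$ have noncompact orbits. By $(*)$, their lifts have nonfixed points in $J_0=(-1,2)$. If infinitely many of them also have flat points in $J_0$, then Corollary 4 and Theorem A give an L-unstable orbit.

Otherwise, Proposition 7 gives $D(z)\in\mathfrak s_\ell$ on $J_0$. If $\dim G\ge5$, then $\mathfrak s_\ell=\mathfrak k_\ell$, and Theorem A applies.

Let $\dim G=3$. The covolume of the stabilizer $\rho(z)\Gamma$ is proportional to $(\det\bar A(z))^{-2}$ and is $1$-periodic. By Lemma 8 it is monotone on $J_0$, so $\tau\equiv0$. Then (11) shows that $\bar D$ is traceless and kills $u$, so $\bar D\in\mathbb R\nu_u$. By (9) and Theorem A, the orbits are L-unstable. ∎

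## References

[BS1] T. M. Begazo and N. C. Saldanha, *Stability of compact actions of the Heisenberg group*, arXiv:math/0412501.

[BS2] T. M. Begazo and N. C. Saldanha, *Nilpotent pseudogroups of functions on an interval*, arXiv:math/0404157.

[BE] C. Bonatti and H. Eynard, *Connectedness of the space of smooth actions of $\mathbb Z^n$ on the interval*, arXiv:1209.1601.

[MS] C. G. Moreira and N. C. Saldanha, *Stability of compact actions and a result on divided differences*, arXiv:2506.14446.

[N] A. Navas, *Groups of Circle Diffeomorphisms*, University of Chicago Press, 2011.

[PT] J. Plante and W. Thurston, *Polynomial growth in holonomy groups of foliations*, Comment. Math. Helv. 51 (1976).

[R] M. S. Raghunathan, *Discrete Subgroups of Lie Groups*, Springer, 1972.

[Sa] N. C. Saldanha, *Stability of compact actions of $\mathbb R^n$ of codimension one*, Comment. Math. Helv. 69 (1994).

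[Se] F. Sergeraert, *Feuilletages et difféomorphismes infiniment tangents à l'identité*, Invent. Math. 39 (1977).

[T] W. Thurston, *A generalization of the Reeb stability theorem*, Topology 13 (1974).
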